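\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\F{\mathbb F}\def\PP{\mathbb P}\def\A{\mathbb A}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cU{\mathcal U}\def\cO{\mathcal O}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title[Semistable types of cyclic covers]{Semistable types of cyclic covers of prime degree in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

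\begin{abstract}
Dokchitser, Dokchitser, Maistret and Morgan classified semistable types of hyperelliptic curves in odd residue characteristic by two-coloured trees. We extend their correspondence to cyclic covers of the line of any prime degree $p$, in any residue characteristic, including $p$. The main step is a necessary and sufficient numerical condition for the existence of an exact differential form on $\PP^1$ in characteristic $p$ with zeros and poles of given orders. For hyperelliptic curves we also determine the types with a Frobenius action that occur over a given local field, which may be $2$-adic or of characteristic $2$, when its residue field is large in terms of the genus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discretely valued field $K$ with perfect residue field $k$. We assume that $K$ contains a primitive $p$th root of unity $\zeta$, or that $\cha K=p$, in which case we put $\zeta=1$. Let
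$$
e=\val(\zeta-1)\in\{0,1,2,\dots,\infty\},
$$
so that $e=0$ exactly when $\cha k\ne p$. A \emph{$p$-cyclic curve} is a smooth projective geometrically connected curve $C/K$ of genus $g\ge2$, with an automorphism $\iota$ of order $p$ such that $C/\iota$ has genus $0$. Over $\bar K$ it has an equation
$$
y^p=f(x)\qquad\text{or}\qquad y^p-y=f(x),
$$
with $f$ a rational function. We ask which metric graphs occur as dual graphs of semistable models of such curves.

For $p=2$ and $e=0$ the answer is the correspondence of Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM,M2D2} between hyperelliptic graphs, BY (blue/yellow) trees and cluster pictures. We remove both restrictions.

\subsection{Correspondence}

Say that $C$ has \emph{marked semistable reduction} if the fixed points of $\iota$ are $K$-rational and $C$, marked with them, has a stable model over the integers of $K$. This always holds after a finite extension. The \emph{marked dual graph} of $C$ records the genera of the components, the thicknesses of the nodes and the action of $\iota$. It has a leg for each fixed point, labelled by the ramification break of $\iota$ there (which is $0$ unless $\cha K=p$).

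Its quotient by $\iota$ is a tree, whose branch locus is coloured blue. When $e>0$ the lengths of the blue edges are constrained. We call a graph or tree \emph{admissible} if it meets the four numerical conditions of Definition \ref{height}.

\begin{theorem}[Main correspondence]\label{main}
Suppose $k$ is algebraically closed. For every $p$, every $e$ and every $g\ge2$ there is an explicit one-to-one correspondence between the isomorphism classes of the following objects of genus $g$:
\begin{itemize}
\item Marked dual graphs of $p$-cyclic curves with marked semistable reduction over $K$,
\item Admissible $p$-cyclic graphs,
\item Admissible BY trees.
\end{itemize}
\end{theorem}

The tree determines the automorphism group of the graph, its homology lattice with the monodromy pairing (Proposition \ref{GT}), and the cluster picture of the branch points. So we also learn exactly which dual graphs and cluster pictures occur together (Corollary \ref{clusters}).

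\subsection{Exact forms}

When $e>0$, the automorphism $\iota$ may act trivially on a component of the special fibre. Such a component carries a differential form, exact or logarithmic, whose orders are dictated by the graph. The main difficulty is to decide when this form exists.

\begin{theorem}[Exact forms]\label{exact}
Let $k$ be algebraically closed of characteristic $p$, and let $s_1,\dots,s_n$ be integers with $\sum(s_i+1)=2$. The following are equivalent.
\begin{enumerate}
\item There are distinct $x_1,\dots,x_n\in\PP^1(k)$ and $F\in k(x)$ such that $dF$ has divisor $-\sum(s_i+1)[x_i]$.
\item No $s_i$ is divisible by $p$. Moreover, if $a_1\ge\dots\ge a_n$ are the least positive residues of the $s_i$ modulo $p$ and $\sum(a_i+1)=\kappa p+2$, then
\begin{equation}\label{ineq}
\sum_{i>\kappa+1-2j}a_i\ \ge\ jp\qquad\text{for all integers }1\le j\le\tfrac{\kappa+1}2 .
\end{equation}
\end{enumerate}
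\end{theorem}

\subsection{Hyperelliptic curves over local fields}

For arithmetic applications one wants the unmarked dual graph, together with the action of Frobenius, and no extension of $K$. For $p=2$ we obtain this too. Here $e=\val(2)$, and the criterion is the solvability of a system with one inequality for each vertex (Definition \ref{weak}). A greedy procedure decides it.

\begin{theorem}[Types with Frobenius]\label{frob}
Let $p=2$. For every $g\ge2$ there is $q_0(g)$ with the following property. Let $G$ be a stable $2$-cyclic graph of genus $g$ without legs, and $\phi\in\Aut G$. Suppose $k$ is finite with $|k|\ge q_0(g)$, or that $k$ is algebraically closed and $\phi=1$. Then $G$, with Frobenius acting as $\phi$, is the dual graph of the stable model of a semistable hyperelliptic curve over $K$ if and only if $G$ has a weak height function.
\end{theorem}

Thus Frobenius is never an obstruction over large residue fields, but the ramification of $K$ can be. Call a vertex \emph{bare} if it has genus $0$ and all its edges are blue.

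\begin{corollary}\label{ram}
Let $p=2$ and let $k$ be algebraically closed of characteristic $2$. In the dual graph of the stable model of a hyperelliptic curve over $K$, every non-bare vertex $v$ has at most $g(v)+1$ blue edges. All stable $2$-cyclic graphs of genus $g$ without legs that have this property occur over $K$, for suitable edge lengths, if and only if $e\ge\lfloor g/3\rfloor$.
\end{corollary}

Two things are left open. In Theorem \ref{main} we do not prescribe the multiplicities of the zeros and poles of $f$ in $y^p=f(x)$. We also do not list the Frobenius actions for odd $p$ or for small residue fields; Examples \ref{rigid} and \ref{bch} show that new obstructions appear there.

\medskip\noindent{\bf Related work.}
In the tame case, realisability of hyperelliptic graphs is treated in \cite{KY,ABBR}, and of superelliptic graphs in \cite{BH}. In the wild case, the method of attaching differential forms to components and lifting by patching is due to Green--Matignon \cite{GM} and Henrio \cite{He}. It was developed by Maugeais \cite{Ma}, Sa\"\i di \cite{Sa}, Dang \cite{Da} and Brezner--Temkin \cite{BT}, and our heights are a rescaling of the different function of \cite{CTT}. Section \ref{s:lift} is a version of this method that does not extend $K$.

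These lifting theorems take the forms as input. Hippold \cite{Hi} studies smoothness and dimension of the spaces of such forms, and existence results for particular types are in \cite{He,BWZ,Da}. We know of no earlier general criterion. For $p\le3$ the inequalities \eqref{ineq} are automatic, and over $\bar K$ Theorem \ref{main} is then close to what those works give. For $p=2$, the stable curves that are limits of hyperelliptic ones are characterised in \cite{Ma,Sc}, without fixing $K$ or the thicknesses, and the marked types of genus $2$ are listed in \cite{Ge}.

Inequalities like \eqref{ineq} arise for rational functions with given ramification in characteristic $p$; see Osserman \cite{Os}. Our use of intersection theory is in the spirit of counts of complex differentials with fixed residues \cite{BRZ,CP}.

\subsection{Layout}
\S\ref{s:back} collects facts about models and patching, and \S\ref{s:obj} defines the combinatorial objects. Theorem \ref{exact} is proved in \S\ref{s:forms}. In \S\ref{s:lift} we reduce and lift automorphisms of order $p$. Theorems \ref{main} and \ref{frob} are deduced in \S\ref{s:marked} and \S\ref{s:frob}.

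\subsection{Notation}\ \\[4pt]
\begin{tabular}{ll}
$R,\pi$ & valuation ring of $K$ and a uniformiser, $\val\pi=1$\\
$G$, $T$, $T_b$ & $p$-cyclic graph, BY tree, blue part of $T$\\
$g(v)$, $l$ & genus of a vertex, length of an edge\\
$\delta$, $s$ & height and slope\\
$\epsilon$ & the image of $(\zeta-1)/\pi^\delta$ in $k$, for a height $\delta\le e$\\
$a_I$ & $\sum_{i\in I}a_i$
\end{tabular}

\section{Background on models and patching}\label{s:back}

\subsection{Quotients}\label{quot}
Let $\cC/R$ be a projective semistable curve with smooth generic fibre $C$ and an automorphism $\iota$ of order $p$. Let $G$ be the dual graph of the geometric special fibre, and $C_v$ the normalisation of the component $v$.

The quotient $\cC/\iota$ is semistable \cite[Prop.~10.3.48]{Liu}. A node of thickness $l$ maps to a node of thickness $pl$ if $\iota$ fixes its branches, to a node of thickness $l$ if $\iota$ moves it, and to a smooth point if $\iota$ swaps its branches. Purely inseparable maps preserve the genus. Hence $C/\iota$ has genus $0$ if and only if $G/\iota$ is a tree and the quotient of each $C_v$ by its stabiliser has genus $0$.

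\subsection{Patching}
The \emph{boundary ring} $\cB$ is the $\pi$-adic completion of $R[[z]][1/z]$. It is a complete discrete valuation ring with residue field $k((z))$. A \emph{parameter} is an element that reduces to a uniformiser of $k((z))$. By an automorphism of $\cB$ we mean a continuous $R$-automorphism, that is, the substitution of a parameter for $z$.

Let $\bar C/k$ be a projective curve with rational split nodes. Let $S$ be a finite set of rational points that contains the nodes and at least two points of each component, and let $\cU$ be a smooth affine formal lift of $\bar C\setminus S$. For a branch $b$ at a point of $S$, take $z\in\cO(\cU)$ reducing to a uniformiser at $b$. As $z$ is generically \'etale on that component, Laurent expansion lifts uniquely to a map from $\cO(\cU)$ to a boundary ring $\cB_b$ with $z\mapsto z$. By this uniqueness, $\cB_b$ is independent of $z$, and automorphisms of $\cU$ that lift automorphisms of $\bar C$ extend to $\prod_b\cB_b$.

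\begin{lemma}[cf.\ \cite{HS}]\label{patch}
Choose a parameter $z_b$ in each $\cB_b$ and an integer $l_P\ge1$ for each node. For $P\in S$ put $A_P=R[[z_b]]$ or $A_P=R[[z_b,z_{b'}]]/(z_bz_{b'}-\pi^{l_P})$, according to the branches at $P$. There is a flat projective $R$-curve with special fibre $\bar C$ that induces $\cU$ and has completed local rings $A_P$. It is functorial in these data, also for semilinear maps.
\end{lemma}

\begin{proof}
For $V\subset\bar C$ open affine, consider the difference map
$$
\cO(\cU|_V)\oplus\bigoplus_{P\in V\cap S}A_P\longrightarrow\bigoplus_{b\text{ on }V}\cB_b .
$$
Modulo $\pi$ it is onto, with kernel $\cO(V)$. All terms are flat, so its kernel modulo $\pi^N$ is a flat lift of $\cO(V)$. These kernels define a formal lift of $\bar C$, which is algebraic since ample bundles on curves lift. Its completed local ring at $P$ maps to $A_P$, and this map is an isomorphism because it is one modulo $\pi$.
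\end{proof}

\section{Cyclic graphs and BY trees}\label{s:obj}

Our graphs are finite and connected, and may have loops, multiple edges and legs. Vertices have a genus $g(v)\ge0$, and edges have positive integer lengths. Automorphisms act on half-edges and preserve these data. The genus of $G$ is $\operatorname{rk}H_1(G)+\sum g(v)$, and is assumed to be at least $2$. A graph is \emph{stable} if its vertices of genus $0$ have valence $\ge3$, counting legs.

\begin{definition}[Cyclic graph]
A \emph{$p$-cyclic graph} is a graph $G$ with an automorphism $\iota$ such that $\iota^p=1$, $\iota$ fixes all legs and all vertices of positive genus, and $G/\iota$ is a tree. Isomorphisms must commute with $\iota$. Vertices, edges and legs that $\iota$ fixes pointwise are \emph{blue}, and the others are \emph{yellow}. A vertex is \emph{bare} if it is blue of genus $0$ and has no yellow edges.

We call $G$ \emph{marked} if it is stable, $\iota$ reverses no edge, and each leg has a \emph{slope}, which is $0$ if $e<\infty$ and a positive integer if $e=\infty$.
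\end{definition}

\begin{definition}[BY tree]
A \emph{BY tree} is a tree $T$ with genera, lengths and legs with slopes as above, and a non-empty closed \emph{blue} subgraph $T_b$ that contains all legs and all vertices of positive genus. The rest of $T$ is \emph{yellow}. Vertices of genus $0$ must have valence $\ge3$, where a yellow edge counts $p$ times at a blue vertex. The genus of $T$ is $(p-1)\operatorname{rk}H_1(T,T_b)+\sum g(v)$.
\end{definition}

\begin{proposition}\label{GT}
The map $G\mapsto T=G/\iota$, keeping all lengths, is a genus-preserving bijection between isomorphism classes of marked $p$-cyclic graphs and of BY trees. If $T\setminus T_b$ has $m$ components, then $\Aut G\cong\Aut T\ltimes(\Z/p)^m$, where $\Aut T$ consists of the graph automorphisms preserving the data. As lattices with their length pairings,
$$
H_1(G)\cong H_1(T,T_b)\otimes\ker\bigl(\Z^p\xrightarrow{\rm sum}\Z\bigr).
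$$
\end{proposition}

\begin{proof}
We argue as in \cite{DDMM}. Over each component of $T\setminus T_b$ the graph $G$ is a trivial $\Z/p$-cover. So $G$ consists of $p$ copies of $T$ glued along $T_b$, which gives the first two claims. The kernel of $C_\bullet(G)\to C_\bullet(T)$ is $C_\bullet(T,T_b)\otimes\ker({\rm sum})$, and $T$ is contractible.
\end{proof}

\begin{definition}[Allowed slopes]
Let $0\le\delta\le e$ be a real number. An integer $s$ is \emph{allowed at height $\delta$} in the following cases.
\begin{center}
\begin{tabular}{c|c|c|c}
$0=\delta=e$ & $0=\delta<e$ & $0<\delta<e$ & $0<\delta=e$\\\hline
$s=0$ & $s>0$, $p\nmid s$ & $p\nmid s$ & $s=0$, or $s<0$ and $p\nmid s$
\end{tabular}
\end{center}
\end{definition}

\begin{definition}[Admissibility]\label{height}
Let $G$ be a marked $p$-cyclic graph, and $\delta$ a real function on its vertices with $0\le\delta\le e$. A blue edge $vw$ of length $l$ has \emph{slope} $(\delta(w)-\delta(v))/l$ at $v$. We call $\delta$ a \emph{height function} if
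\begin{enumerate}
\item $\delta(v)=0$ unless $v$ is bare,
\end{enumerate}
and at each blue vertex $v$ the slopes $s_1,\dots,s_n$ of the blue edges and legs
\begin{enumerate}
\setcounter{enumi}{1}
\item are allowed at height $\delta(v)$,
\item satisfy $\sum(s_i+1)=2+\frac{2g(v)}{p-1}$,
\item satisfy \eqref{ineq} if $0<\delta(v)<e$.
\end{enumerate}
If there is a height function, then $G$ and its BY tree are \emph{admissible}.
\end{definition}

\begin{remark}\label{unique}
No search is needed to check this. Condition (3) determines the slopes, working inwards from the ends of each blue component. Each such component contains a non-bare vertex, since $g>0$. So $\delta$ is unique, and it takes integer values.
\end{remark}

\begin{example}
Let $p=2$ and $e=0$. Then $\delta=0$, and the conditions say that a blue vertex has $2g(v)+2-\#\{\text{blue edges at }v\}$ legs. Up to the normalisation of lengths, admissible trees are the BY trees of \cite{DDMM}, and the legs are the roots in the associated cluster picture.
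\end{example}

\section{Differential forms on the projective line}\label{s:forms}

In this section $k$ is algebraically closed of characteristic $p$. The \emph{slope} of a form $\omega\ne0$ at $P$ is $-1-\ord_P\omega$. A form is \emph{exact} if it is $dF$, and \emph{logarithmic} if it is $dF/F$.

Let $\theta$ be the derivation dual to $\omega$. Then $\omega$ is exact if and only if $\theta^p=0$, and logarithmic if and only if $\theta^p=\theta$. Indeed, if $\theta^p=0$, take $f$ with $\theta f\ne0=\theta^2f$; then $\omega=d(f/\theta f)$. If $\theta^p=\theta$, a suitable power $F$ of an eigenvector satisfies $\theta F=F$. The converses are clear.

By a \emph{sequence of level $\kappa$} we mean integers $1\le a_i\le p-1$, for $1\le i\le n$, with $\sum(a_i+1)=\kappa p+2$. Note that $n\ge\kappa+1$. The sequence is \emph{good} if it satisfies \eqref{ineq} when sorted; that is, deleting any $\kappa+1-2j$ entries leaves a sum $\ge jp$. It is \emph{realisable} if some exact form has slopes $\equiv a_i$ at $n$ distinct points and order $\equiv0$ elsewhere, modulo $p$.

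\begin{proof}[Proof of Theorem \ref{exact}]
The slopes of an exact form are prime to $p$. Multiplication by $p$th powers preserves exactness, and changes the divisor by $p$ times an arbitrary divisor of degree $0$. So we must show that a sequence is realisable if and only if it is good. One direction is Proposition \ref{nec}. The other follows by induction on the level from Proposition \ref{base} and Lemmas \ref{split} and \ref{glue}.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{glue}
Let $\omega,\omega'$ be forms on two marked lines, with all zeros and poles marked. Suppose that either both are exact, with opposite slopes at marked points $P,P'$, or both are logarithmic, with opposite non-zero residues there. Then there is a form of the same kind on a marked line, with all zeros and poles marked, whose slopes are those of $\omega$ and $\omega'$ at the marked points other than $P,P'$.
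\end{lemma}

\begin{proof}
In the exact case, let the slopes be $s$ and $-s$. Drop the $p$th power terms from the expansions of primitives and extract roots. This gives formal coordinates with $\omega=d(z^{-s})$ and $\omega'=d(z'^s)$. In the logarithmic case put $s=0$; extracting roots gives $\omega=a\,dz/z$ and $\omega'=-a\,dz'/z'$.

Join the lines at $P,P'$ and apply Lemma \ref{patch} over $k[[t]]$, with $zz'=t$ at the node and the constant lift elsewhere. Then $\omega$ and $t^{-s}\omega'$ are restrictions of one form on the annulus, which has no zeros or poles. By formal GAGA they define a rational form on the generic fibre, a curve of genus $0$, with the required slopes. The identity $\theta^p=0$ or $\theta^p=\theta$ holds on an open part, hence everywhere. The existence of such a form is a constructible condition on finitely many points and a scalar, so it descends to $k$.
\end{proof}

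\begin{corollary}\label{log}
Let $s_1,\dots,s_n$ satisfy $\sum(s_i+1)=2$, each being $0$ or negative and prime to $p$. Then some logarithmic form has divisor $-\sum(s_i+1)[x_i]$ with the $x_i$ distinct.
\end{corollary}

\begin{proof}
For $p\nmid h$, the form $d\log(1+x^h)$ has slope $-h$ at $0$ and $h+1$ simple poles. Start with $dx/x$ and glue on an $\F_p^\times$-multiple of such a form for each negative $s_i$.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{nec}
Realisable sequences are good.
\end{proposition}

\begin{proof}
Take all the points $x_i$ finite. Let $I$ be a set of $\kappa+1-2j$ indices, with $j\ge1$, and let $J$ be its complement. The form
$$
\prod_{i\in I}(x-x_i)^{p-1-a_i}\prod_{i\in J}(x-x_i)^{-1-a_i}\,dx
$$
is exact, and its coefficient has degree $-(2j-1)p-2$. By partial fractions it equals $d(N/D)$, with $N$ a polynomial and $D=\prod_J(x-x_i)^{a_i}$. So the Wronskian $N'D-ND'$ has degree $2a_J-(2j-1)p-2$.

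While the two polynomials have congruent degrees modulo $p$, lower the larger degree by subtracting a $k[x^p]$-multiple of the other polynomial. This preserves the Wronskian. It ends with degrees $\alpha\equiv a_J$ and $\beta\not\equiv\alpha$, and then the Wronskian has degree $\alpha+\beta-1$. Thus
$$
\alpha+(\beta+1)=2a_J-(2j-1)p .
$$
Both terms on the left are non-negative and congruent to $a_J$. Hence $2\lfloor a_J/p\rfloor\ge2j-1$, and $a_J\ge jp$.
\end{proof}

\subsection{Level two}

\begin{lemma}\label{gap}
Let $2\le r\le p$. Let $D\in k[x]$ have degree $d\ge p$ and at most $r$ distinct roots $x_i$, of multiplicities $a_i<p$. Suppose the coefficient of $x^m$ in $D$ vanishes for $p-r+2\le m\le p-1$. Then $D$ has exactly $r$ distinct roots, and $dx/\prod(x-x_i)^{a_i+1}$ is exact.
\end{lemma}

\begin{proof}
Write $D=x^pN+Q$ with $\deg Q\le p-r+1$. Then $W=N'D-ND'=N'Q-NQ'$ has degree $\le d-r$. It is non-zero, since otherwise $D/N$ would be a $p$th power of degree $p$, and $D$ would have a root of multiplicity $\ge p$. Also $W$ is divisible by $\prod(x-x_i)^{a_i-1}$, which has degree $\ge d-r$. So there are $r$ roots, $W$ is a constant multiple of this product, and $d(N/D)=W\,dx/D^2$ gives the claim.
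\end{proof}

\begin{proposition}\label{base}
Good sequences of level $\le2$ are realisable.
\end{proposition}

\begin{proof}
In level $0$ the sequence is $(1)$, realised by $dx$. In level $1$ goodness forces $n=2$, and $d(x^{a_1})$ works. Now take level $2$, so that $\sum a_i=2p+2-n$. Put $r=n-1$ and $d=a_1+\dots+a_r$. Then $d=2p+1-r-a_n$ and $p\le d<2p$, so $2\le r\le p$. We look for $D=\prod_{i\le r}(x-x_i)^{a_i}$ as in Lemma \ref{gap}; the resulting form has slope $\equiv a_n$ at $\infty$. For $r=2$ there is no condition, so assume $r\ge3$.

Let $m_0=p-r+2$. As $d-p<m_0$, the derivative $\Phi=D^{(m_0)}$ has degree $\le r-3$, and the condition is $\Phi=0$. We make $\Phi$ a section of a vector bundle on a projective variety, with no spurious zeros, and compute its top Chern class.

\emph{The variety.} Let $\overline M=\overline M_{0,r+1}$, with marked points $x_1,\dots,x_r,\infty$, and let $H$ be the cotangent class at $\infty$. We use the following standard facts (see \cite{Ka}). There is a boundary divisor $E_S$ for each $S\subsetneq\{1,\dots,r\}$ with $|S|\ge2$, and two of them meet only if the sets are nested or disjoint. The difference $x_i-x_j$ is a section of $H$ with divisor
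\begin{equation}\label{kap}
\sum_{S\ni i,j}E_S .
\end{equation}
We have $E_S=\overline M_{0,|S|+1}\times\overline M_{0,r-|S|+2}$, with normal class $-\psi'-\psi''$, where $\psi',\psi''$ are the cotangent classes at the node on the two factors. The top power of a cotangent class has degree $1$.

\emph{The bundle.} Call $S$ \emph{heavy} if $a_S\ge p$. Any two heavy sets meet, since $d<2p$. So for $b\in\overline M$ the heavy sets $S$ with $b\in E_S$ form a chain. Let $S_0$ be the smallest of them, or $\{1,\dots,r\}$ if there are none, and pick $i_0\in S_0$. Trivialise $H$ near $b$, take local equations $t_S$ for the divisors in the chain, and put
$$
\lambda=\prod t_S,\qquad\mu=\prod t_S^{a_S},\qquad x=x_{i_0}+\lambda\xi .
$$
By \eqref{kap}, $D/\mu$ is a polynomial in $\xi$ with regular coefficients. Its value $D_b$ at $b$ is a non-zero multiple of $\prod_{i\in S_0}(\xi-\xi_i)^{a_i}$, where $\xi_i$ is the value of $(x_i-x_{i_0})/\lambda$. By minimality of $S_0$, all roots of $D_b$ have multiplicity $<p$.

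The polynomials $\mu\lambda^{-m}(x-x_{i_0})^{m-m_0}$, for $m_0\le m\le p-1$, are local bases of a vector bundle of rank $r-2=\dim\overline M$. Indeed, another choice of $i_0\in S_0$ changes the basis by a regular unipotent matrix, and the same $i_0$ can be used at all points near $b$. The filtration by degree in $x$ has graded pieces
$$
L_m=(d-m)H-\sum_{S\text{ heavy, proper}}(a_S-m)E_S,\qquad m_0\le m\le p-1 .
$$
Now $\Phi$ is a section of this bundle, and it vanishes at $b$ exactly when $D_b$ satisfies the hypothesis of Lemma \ref{gap}. In that case $D_b$ has $r$ distinct roots and gives the form we want. So it suffices to prove that $\prod_mL_m\ne0$.

\emph{The Chern number.} Start with the classes $(d-m)H$, whose product is $\prod_m(d-m)$. Bring in the heavy sets one at a time, in order of decreasing size. Write $L'_m$ and $L''_m=L'_m-(a_S-m)E_S$ for the classes before and after the step that brings in $S$. Among the divisors used so far, those meeting $E_S$ are the $E_{S'}$ with $S'\supseteq S$, and all of these have been used. Restricting \eqref{kap} to $E_S$ gives
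$$
H-\sum_{S'\supseteq S}E_{S'}=\psi',\qquad H-\sum_{S'\supseteq S\cup\{i\}}E_{S'}=0\quad(i\notin S).
$$
Hence $L''_m=(a_S-m)\psi'$ and $L'_m=-(a_S-m)\psi''$ on $E_S$. Telescoping,
$$
\prod L''_m-\prod L'_m=-\prod_m(a_S-m)\sum_{\alpha+\beta=r-3}\int_{E_S}\psi'^{\alpha}(-\psi'')^{\beta}=(-1)^{r-|S|}\prod_m(a_S-m).
$$
Put $\nu=d-p$ and let $I$ be the complement of $S$. Summing over the steps,
$$
\prod_mL_m=(r-2)!\sum_{I:\,a_I\le\nu}(-1)^{|I|}\binom{\nu-a_I+r-2}{r-2}.
$$
The sum is the coefficient of $t^\nu$ in $(1-t)\prod_{i\le r}(1+t+\dots+t^{a_i-1})$. Let $V_a$ be the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$. Since $\sum_{i\le r}(a_i-1)-2\nu=a_n-1$, this coefficient is the multiplicity of $V_{a_n}$ in $V_{a_1}\otimes\dots\otimes V_{a_r}$. Therefore
$$
\prod_mL_m=(n-3)!\,\dim(V_{a_1}\otimes\dots\otimes V_{a_n})^{\mathrm{SL}_2}.
$$
The highest weights $a_i-1$ have the even sum $2(p+1-n)$. By Clebsch--Gordan, invariants exist if and only if $a_i-1\le p+1-n$ for all $i$. This says exactly that deleting any one entry leaves a sum $\ge p$.
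\end{proof}

\subsection{Higher levels}

\begin{lemma}\label{split}
A good sequence of level $\kappa\ge3$ can be cut into two non-empty parts so that, for some $1\le a^*\le p-1$, appending $p-a^*$ to the first and $a^*$ to the second gives good sequences of levels $2$ and $\kappa-1$.
\end{lemma}

\begin{proof}
Sort the sequence decreasingly, and put
$$
X=p-a_{\kappa-1},\quad Y=p-a_{\kappa-2},\quad Z=\sum_{i\le\kappa-3}(p-1-a_i),\quad J=\{\kappa,\dots,n\}.
$$
Then $1\le Y\le X<p$, the entries in $J$ are at most $p-X$, and
\begin{equation}\label{tot}
a_J+|J|=p+X+Y+Z .
\end{equation}
Goodness for $j=1,2$ gives $a_J\ge p$ and $u:=a_J-X-Y\ge0$. By \eqref{tot}, $|J|\le X+Y+Z$ and $|J|+u\ge p$.

We will choose $J=A\sqcup B$, take $\{\kappa-1\}\cup A$ as the first part, and set $a^*=a_A+|A|-X$. The levels are then right, and the first sequence is good provided that
\begin{equation}\label{first}
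|A|\le X\le a_A,\qquad a^*\le p-1 .
\end{equation}
(Deleting $p-a^*$ leaves $p-X+a_A$, and deleting $a_{\kappa-1}$ leaves $p+X-|A|$.) Let $m$ be the number of entries in $J$ equal to $1$.

\emph{Case $m\ge X$.} Let $A$ consist of $X$ ones. Then $a^*=X=a_A$ and \eqref{first} holds. Delete $\kappa-2j$ entries from the second sequence. If $a^*$ is among them, apply goodness of the original sequence for $j+1$, using $a_{\kappa-1}+a_A=p$. If not, apply it for $j$, deleting $a_{\kappa-1}$ as well. Either way the remaining sum is $\ge jp$.

\emph{Case $m<X$.} List the entries in $J$ increasingly, and take the shortest initial segment with sum $\ge X$. It has at most $X$ entries and contains all the ones. Its last entry $b$ satisfies $2\le b\le p-X$. Its sum is at most $X-1+b<p$, so $J$ has a further entry $\ge b$. Remove ones from the segment as long as the sum stays $\ge X$, and call the result $A$. At most $b-1$ ones are removed, and \eqref{first} holds because $a^*\le a_A<p$.

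We claim that $a_B\ge Y$, that is, $a_A-X\le u$. Otherwise all $m$ ones were removed and $u<b-1-m$. Then
$$
a_J\ge2|J|-m+2(b-2)\ge2(|J|+u)\ge2p,
$$
whereas $a_J=X+Y+u\le2X+b-2<2p$.

If $|B|>Y+Z$, move entries from $B$ to $A$ until $|B|=Y+Z$. We still have $a_B\ge|B|\ge Y$. Also \eqref{first} persists, as now $|A|=|J|-Y-Z\le X$ and $a^*=p-a_B$. In all cases
$$
a_B+a_{\kappa-2}\ge p,\qquad a_B+a^*=p+Y+Z-|B|\ge p .
$$
These give the condition $j=1$ for the second sequence, according as $a^*$ is deleted or not.

For $j\ge2$, suppose that deleting $\kappa-2j$ entries leaves $N$ entries with sum $\Sigma$. Then $\Sigma+N\ge(2j-1)p+2>3p$. Apart from $a^*$, the second sequence has at most $b-1$ ones, and its other entries are $\ge b$. One of the latter must remain, as otherwise $\Sigma+N\le2(b-1)+p<3p$. Hence $\Sigma\ge2N-2$, and so $3\Sigma\ge2(\Sigma+N)-2\ge(4j-2)p\ge3jp$.
\end{proof}

\begin{example}\label{rigid}
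Take $m\ge2$ slopes equal to $1$ and one equal to $1-2m$. The form must be $dx/f^2$ with $f$ separable of degree $m$, and it is exact if and only if $f''=0$. So $m\equiv0,1\bmod p$. For instance, $p=5$ and $m=7$ give the sequence $(2,1^7)$ of level $3$, which satisfies \eqref{ineq} for $j=1$ but not for $j=2$. For $m=p$ the poles form an affine $\F_p$-line. So for $p\ge5$ Frobenius cannot act on them as a transposition, however large the finite field of definition.
\end{example}

\section{Reduction and lifting of automorphisms}\label{s:lift}

\subsection{Boundaries and annuli}
Let $\sigma$ be an automorphism of $\cB$ of order $p$. Let $\delta$ be maximal with $\sigma\equiv1\bmod\pi^\delta$, and let $\theta$ be the operator on $k((z))$ induced by $(\sigma-1)/\pi^\delta$. It is a derivation if $\delta>0$. Write
$$
\theta z=cz^{s+1}+\cdots,\qquad c\ne0 .
$$
A change of parameter preserves $s$ and multiplies $c$ by an arbitrary non-zero $s$th power.

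\begin{lemma}\label{normal}
We have $\delta\le e$, and $s$ is allowed at height $\delta$. If $s=0$, then $\sigma z=\zeta^az$ for some parameter $z$ and some $a\in\F_p^\times$. If $s\ne0$, then for any lift $\gamma\in R$ of $-sc$ there is a parameter with
$$
\sigma z=z\,(\zeta+\gamma\pi^\delta z^s)^{-1/s},
$$
where the root is the one that reduces into $1+zk[[z]]$.
\end{lemma}

\begin{proof}
We have $\prod_{a\in\F_p}(\sigma-\zeta^a)=0$. If $\delta>e$, the factors with $a\ne0$ are injective, forcing $\sigma=1$. So $\delta\le e$, and the operators $\Delta_a=(\sigma-\zeta^a)/\pi^\delta$ preserve $\cB$.

If $e=0$, the reduction of $\sigma$ is tame of order $p$. So it has the form $z\mapsto\zeta^az+\cdots$ with $a\ne0$, and $s=0$. If $e>0$, then $\cha k=p$, and $s>0$ when $\delta=0$. Here $\Delta_a$ reduces to $\theta-a\epsilon$, so $\theta^p=\epsilon^{p-1}\theta$. As $\theta(z^m)=mcz^{m+s}+\cdots$, the order of $\theta^pz$ is $\ge1+ps$, with equality exactly when $p\mid s$. Comparing with $\epsilon^{p-1}\theta z$ shows that $s$ is allowed, and that $c=a\epsilon$ with $a\in\F_p^\times$ if $s=0$.

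If $s=0$, then $\prod_{b\ne a}\Delta_b\,z$ is the required parameter. Otherwise put
$$
h=\Delta_2\cdots\Delta_{p-1}\bigl(z^{-(p-1)s}\bigr),\qquad t=\Delta_1h .
$$
Their reductions have orders $-s$ and $0$, and $t$ is $\sigma$-invariant. So $y=h/t$ satisfies $\sigma y=\zeta y+\pi^\delta$ and reduces to $(-sc)^{-1}z^{-s}+\cdots$. As $p\nmid s$, Hensel's lemma gives a parameter $z_1$ with $\gamma y=z_1^{-s}$, and it has the stated property.
\end{proof}

When $s=0$ we redefine $c$ to be $a\in\F_p^\times$. The \emph{triple} $(\delta,s,c)$ then determines $\sigma$ up to conjugacy in all cases. For $s\ge-1$ the normal form preserves $R[[z]]$.

\begin{definition}
Two triples $(\delta,s,c)$ and $(\delta',s',c')$ with allowed slopes are \emph{compatible} for thickness $l$ in the following two cases.
\begin{itemize}
\item (Straight) $s'=-s$, $\delta'=\delta+sl$, and $-c'/c$ is an $s$th power. For $s=0$ this means $c'=-c$.
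\item (Bent) $p=2$, $\delta'<\delta+sl$ and $\delta<\delta'+s'l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{annulus}
Let $A=R[[z,z']]/(zz'-\pi^l)$.
\begin{enumerate}
\item Let $\sigma$ be an $R$-automorphism of $A$ of order $p$. If it swaps the branches, it has a fixed point on the generic fibre. If not, its triples on the two boundaries satisfy $\delta'\le\delta+sl$ and $\delta\le\delta'+s'l$, with equalities if there is no such fixed point.
\item Any two compatible triples come from such a $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma$ swaps the branches, then $z-\sigma z$ is a non-unit that is non-zero on both branches. So it has a zero on the generic fibre. Otherwise $\sigma z=\rho z$ and $\sigma z'=\rho^{-1}z'$ for a unit $\rho$. Write $\rho-1=\sum_{m\in\Z}\alpha_mz^m$. The function $\min_m(\val\alpha_m+mr)$ is concave on $0\le r\le l$. It starts at $\delta$ with slope $s$, and, from the other end, at $\delta'$ with slope $s'$. It is linear unless $\rho-1$ has a zero on the generic fibre.

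(2) We give $\rho$. In the straight case take $\rho=\zeta^c$ if $s=0$, and $\rho=(\zeta+\gamma\pi^\delta z^s)^{-1/s}$ otherwise. As $\pi^\delta z^s=\pi^{\delta'}z'^{s'}$ lies in the maximal ideal of $A$, this defines an automorphism, which is in normal form on both boundaries.

In the bent case $\cha k=2$. Let $\alpha/\pi^\delta$ and $\alpha'/\pi^{\delta'}$ lift $c$ and $c'$. Consider
\begin{equation}\label{bent}
1+\rho=\alpha z^s\rho^{(1+s)/2}+\alpha'z'^{s'}\rho^{(1-s')/2},
\end{equation}
where a term on the right is omitted if its slope is $0$. The remaining coefficients $\alpha z^s$, $\alpha'z'^{s'}$ lie in the maximal ideal, so there is a unique solution $\rho\equiv-1$. Define $\sigma$ by it. The equation satisfied by $\sigma\rho$ is also satisfied by $\rho^{-1}$, as one sees on dividing \eqref{bent} by $\rho$. So $\sigma^2=1$.

On the first boundary the last term of \eqref{bent} has valuation $\delta'+s'l>\delta$. Hence $\rho-1=-2+(1+\rho)$ has leading term $\alpha z^s$, or $-2$ if $s=0$, and the triple is the given one. Dividing by $\rho$ also shows that \eqref{bent} is symmetric under $(z,\alpha,s,\rho)\leftrightarrow(z',\alpha',s',\rho^{-1})$, which settles the second boundary.
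\end{proof}

\subsection{Reduction}
Let $\cC$ be a semistable model of a $p$-cyclic curve $C$ to which $\iota$ extends. Make an unramified extension so that $k$ is algebraically closed. For a component $v$ preserved by $\iota$, define $\delta(v)$ and $\theta_v$ as above, using the local ring at its generic point. For other components put $\delta(v)=0$. Each $\iota$-fixed point $P\in C_v$ has a boundary ring, and hence a slope $s_P$ that is allowed at height $\delta(v)$.

\begin{proposition}\label{red}
Let $v$ be preserved by $\iota$.
\begin{enumerate}
\item If $\delta(v)>0$, then $v$ is bare, and the form $\omega_v$ dual to $\theta_v$ has slopes $s_P$. It is exact if $\delta(v)<e$, and $\epsilon\omega_v$ is logarithmic if $\delta(v)=e$.
\item If $P$ is not above a node, then $s_P+1$ is the number of fixed points of $\iota$ on $C$ that reduce to $P$, counted with multiplicity.
\item $\sum_P(s_P+1)=2+\frac{2g(v)}{p-1}$.
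\end{enumerate}
\end{proposition}

\begin{proof}
If $\delta(v)>0$, then $\iota$ is trivial on $C_v$. So $C_v$ has genus $0$ by \S\ref{quot}, and all edges at $v$ are blue. The rest of (1) follows from $\theta_v^p=\epsilon^{p-1}\theta_v$. Part (2) is Weierstrass preparation for $(\iota z-z)/\pi^{\delta(v)}\in R[[z]]$. Part (3) is $\deg\omega_v=-2$ if $\delta(v)>0$. Otherwise it is the Riemann--Hurwitz formula, since the different exponent at $P$ is $(p-1)(s_P+1)$.
\end{proof}

\subsection{Lifting}
Now $k$ is any perfect field again.

\begin{definition}
A \emph{datum} over $k$ consists of
\begin{itemize}
\item a projective geometrically connected nodal curve $\bar C/k$, with an automorphism $\iota$ such that $\iota^p=1$;
\item an $\iota$-invariant choice of a thickness $l\in\Z_{>0}$ for each node;
\item for each component on which $\iota$ is trivial, an integer $0<\delta\le e$ and a form $\omega=dy/(1+\epsilon y)\ne0$ with no zeros away from the nodes, where $y$ is a rational function on that component.
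\end{itemize}
On these components let $\theta$ be dual to $\omega$; on the others put $\delta=0$ and $\theta=\iota-1$. Each geometric branch fixed by $\iota$ then has a triple over its field of definition. We require the two triples to be compatible at every node whose branches $\iota$ fixes.
\end{definition}

\begin{proposition}\label{lift}
Every datum comes from a projective semistable curve over $R$ with smooth generic fibre and an automorphism of order $p$. At a smooth rational point of $\bar C$ with slope $s\ge0$, the automorphism can be taken in the normal form of Lemma \ref{normal} on $R[[z]]$.
\end{proposition}

\begin{proof}
Remove a large finite $\iota$-invariant set $S$ from $\bar C$. On the part where $\iota$ now acts freely, lift the smooth affine quotient and then the \'etale cover. On a component where $\iota$ is trivial, we may assume that $y$ is \'etale, and lift it to an \'etale map to the formal affine line. The automorphism $y\mapsto\zeta y+\pi^\delta$ has order $p$ and is trivial modulo $\pi^\delta$. So it lifts uniquely to an automorphism with the same two properties, and this induces $\theta$ because $\theta y=1+\epsilon y$. We obtain $\cU$ over $R$ with an action of $\iota$.

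Let $k'/k$ be a finite Galois extension over which all branches at $S$ are rational, and $R'/R$ the corresponding unramified extension. The group $\Gamma=\Gal(k'/k)\times\langle\iota\rangle$ acts on $\cU_{R'}$ and on its boundary rings. We choose parameters so that it acts on the rings $A_P$ too. It is enough to treat one point $P$ in each orbit. Let $b$ be a branch at $P$, with stabiliser $\Gamma_b$.

Suppose $\iota\notin\Gamma_b$. Then $\Gamma_b$ acts faithfully on $k'$, so the trace of a suitable $R'$-multiple of a parameter is a $\Gamma_b$-invariant parameter. Use it at $b$. At a node, use its translate at the other branch if $\Gamma_P$ swaps the two, and any invariant parameter if not.

Suppose $\iota\in\Gamma_b$. Taking Galois invariants, we may work over the field of definition of $b$. At a smooth point $s\ge-1$, and we use a parameter in normal form. At a node, Lemmas \ref{annulus}(2) and \ref{normal} give parameters for which $\iota$ extends to $A_P$. If a Galois element $\tau$ swaps the branches, then $s=s'$, so $p=2$ and either $\rho=-1$ or the node is bent. In the latter case take $\alpha'=\tau\alpha$ in \eqref{bent}. By symmetry we may then take $z'=\tau z$.

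Lemma \ref{patch} gives a projective curve over $R'$ with an action of $\Gamma$. It descends to $R$, together with $\iota$.
\end{proof}

\section{One-to-one correspondence (marked case)}\label{s:marked}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{GT}, it remains to show that the marked dual graphs are exactly the admissible graphs.

Take the stable marked model of a $p$-cyclic curve. By \S\ref{quot} its graph is $p$-cyclic. The fixed points of $\iota$ reduce to distinct smooth points. So by Lemma \ref{annulus}(1) no edge is reversed, and the slope of a blue edge is the slope $s_P$ of the corresponding branch. By Proposition \ref{red}(2), a smooth $\iota$-fixed point has the slope of its leg if it is marked, and slope $-1$ if not. Conditions (1)--(3) of Definition \ref{height} now follow from Lemma \ref{normal} and Proposition \ref{red}, and (4) from Theorem \ref{exact}.

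Conversely, let $G$ be admissible; its heights are integers by Remark \ref{unique}. For each orbit of yellow vertices take $p$ lines permuted by $\iota$. For a blue vertex $v$ with slopes $s_i$, take the following, with distinct points $x_i$.
\begin{itemize}
\item If $0=\delta(v)=e$, the curve $y^p=\prod(x-x_i)^{n_i}$ with $p\nmid n_i$ and $p\mid\sum n_i$. Such $n_i$ exist because, by (3), there are at least two points, and an even number if $p=2$.
\item If $0=\delta(v)<e$, the curve $y^p-y=\sum(x-x_i)^{-s_i}$.
\item If $0<\delta(v)<e$, a line with an exact form $\omega$ from Theorem \ref{exact}.
\item If $0<\delta(v)=e$, a line with $\epsilon\omega=dF/F$ from Corollary \ref{log}. Here $y=(F-1)/\epsilon$.
\end{itemize}
The genera are right by (3). Attach the blue half-edges and legs at the points over the $x_i$. Yellow half-edges occur only where $\delta=0$, and we attach them along free $\iota$-orbits. Glue according to $G$.

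As $k$ is algebraically closed, compatibility is automatic on edges of non-zero slope. On an edge of slope $0$ it reads $c'=-c$ in $\F_p^\times$. Replacing $\iota$ by a power on one component, or scaling its form by $\F_p^\times$, multiplies all its constants $c$ by an arbitrary element of $\F_p^\times$. The blue part is a forest, so these equations can be solved one vertex at a time, before the yellow half-edges are attached.

This gives a datum. Its lift is $p$-cyclic by \S\ref{quot}. By the normal form and Proposition \ref{red}(2), its fixed points are one rational point for each leg, with the given break. So the lift is the stable marked model, and its graph is $G$.
\end{proof}

The graph of the unmarked stable model is obtained by erasing the legs and stabilising. For a BY tree $T$ and a vertex $v_0$, multiply all blue lengths by $p$. Define a cluster picture on the set of legs by letting the depth of two legs be the length of the common part of the paths to them from $v_0$.

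\begin{corollary}\label{clusters}
Suppose $k$ is algebraically closed. Consider the pairs (unmarked dual graph, metric cluster picture of the branch points) of $p$-cyclic curves with marked semistable reduction over $K$. Up to a change of coordinate on $\PP^1$, they are exactly the pairs obtained in this way from admissible BY trees.
\end{corollary}

\begin{proof}
By \S\ref{quot}, the rescaled tree is the dual graph of the model $\cC/\iota$ of $\PP^1$, in which the branch points reduce to distinct smooth points. Choose a coordinate $x$ that restricts to a coordinate on the component $v_0$, with its pole at an unmarked smooth point. Then $\val(r-r')$ is the stated length for any two branch points $r,r'$.
\end{proof}

\section{Hyperelliptic types with a Frobenius action}\label{s:frob}

In this section $p=2$, and $G$ is a stable $2$-cyclic graph of genus $g$ without legs. The involution may reverse edges. We use `hyperelliptic' for `$2$-cyclic', so $C/\iota$ may be a conic without rational points.

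\subsection{Weak heights}

\begin{definition}\label{weak}
Let $\delta$ be a real function on the vertices of $G$ with $0\le\delta\le e$, vanishing at the non-bare ones. For a blue edge $vw$ of length $l$, let $s(v,w)$ be the least integer that is allowed at height $\delta(v)$ and is at least $(\delta(w)-\delta(v))/l$. We call $\delta$ a \emph{weak height function} if, for every vertex $v$,
\begin{equation}\label{wk}
\sum_{vw\text{ blue}}\bigl(s(v,w)+1\bigr)\le2g(v)+2 .
\end{equation}
\end{definition}

For $e=0$ this says that $v$ has at most $2g(v)+2$ blue edges, which is the defining inequality for hyperelliptic graphs in \cite{DDMM}.

\begin{lemma}\label{least}
Suppose $G$ has a weak height function $\delta$.
\begin{enumerate}
\item The inequalities $\delta(w)\le\delta(v)+s(v,w)l$ and $\delta(v)\le\delta(w)+s(w,v)l$ are both strict or both equalities. Moreover $|s(v,w)|\le1+2\sum_ug(u)$.
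\item There is a least weak height function. It is integer-valued and invariant under $\Aut G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either equality holds exactly when $(\delta(w)-\delta(v))/l$ is an odd integer or $\delta(v)=\delta(w)=e$. Adding the inequalities gives $s(v,w)+s(w,v)\ge0$. Now sum \eqref{wk} over the $N$ vertices of the blue component that lie on the side of $v$. The $N-1$ edges between them contribute at least $2$ each, so $s(v,w)\le1+2\sum g(u)$. The lower bound follows from $s(v,w)\ge-s(w,v)$.

(2) Passing from $\delta$ to $\lfloor\delta\rfloor$ increases no slope, because the lengths are integers and $e$ is an integer or $\infty$. So we may assume $\delta$ is integer-valued. Start from $\delta_0=0$, and raise $\delta_0(v)$ by $1$ whenever \eqref{wk} fails for $\delta_0$ at $v$. If $\delta_0\le\delta$ and $\delta_0(v)=\delta(v)$, then \eqref{wk} holds for $\delta_0$ at $v$. So $\delta_0\le\delta$ throughout, and the process stops at a weak height function below all others.
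\end{proof}

This process also decides existence. There is no weak height function if it has to raise a non-bare vertex, to exceed $e$, or to exceed $2g+1$ times the total length of $G$.

\subsection{Realising Frobenius}

\begin{lemma}\label{cheb}
Let $\cha k=2$. Let $x_1,\dots,x_m\in\bar k$ be distinct and $b_i\ge0$ integers, with the pairs $(x_i,b_i)$ permuted by Galois. Put $M=\prod(x-x_i)^{b_i}$ and $n=1+\sum b_i$. Suppose $k$ is algebraically closed, or finite and large in terms of $m$ and $n$. Then there is a separable $F\in k[x]$ of degree $2n$ with $F'=M^2$ and all $F(x_i)\ne0$. For finite $k$ we may prescribe the cycle type of Frobenius on the roots of $F$ and, if $x_1\in k$, the class of $F(x_1)$ modulo $(2b_1+1)$th powers.
\end{lemma}

\begin{proof}
Take $F=P(x^2)+xM^2$, with $P\in\A^{n+1}$ of degree $\le n$. Multiple roots of $F$ are roots of $M$, so the first conditions hold on a dense open set.

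We claim that the geometric monodromy group of the roots is $S_{2n}$. Requiring two distinct points to be roots imposes two independent linear conditions on $P$. So the variety of such triples is irreducible, and the group is $2$-transitive. For $n\ge2$, let $x_0$ be a root of $M$ and put
$$
F_0=(x-x_0)M^2+(x-x_0)^2Q(x^2),
$$
with $Q$ general of degree $n-1$. This member of the family has a double root at $x_0$, and its other roots are simple. Over the completed local ring at $F_0$, the universal $F$ therefore splits into linear factors and one quadratic. The quadratic is irreducible, since the hypersurface $F(x)=0$ in $\A^{n+1}\times\A^1$ is smooth (solve for the constant term). So the group contains a transposition, proving the claim.

For $a\in k^\times$, the cover $F(x_1)=at^{2b_1+1}$ of $\A^{n+1}$ is geometrically irreducible and cyclic of odd degree. Hence it is linearly disjoint from the $S_{2n}$-cover, and the variety of (polynomial, $t$, ordered roots) is geometrically irreducible. Its twist by a permutation of the roots is defined by equations of bounded number and degree. By the Lang--Weil estimate \cite{LW}, the twist has a rational point over our open set once $k$ is large. If no class is prescribed, omit $t$.
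\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Given a curve, take $\delta$ from its stable model. By Lemmas \ref{normal} and \ref{annulus}(1), the slope of the branch at $v$ of a blue edge $vw$ is at least $s(v,w)$. So \eqref{wk} follows from Proposition \ref{red}. This direction holds for every $k$.

Conversely, take the least weak height function. Let $\Gal(\bar k/k)\times\langle\iota\rangle$ act on $G$, with Frobenius acting as $\phi$. We build a datum with slopes $s(v,w)$. For one vertex $v$ in each orbit we need a curve over the field $k_v$ fixed by the stabiliser of $v$, and an equivariant embedding of the half-edges at $v$ in it. We then take translates and glue.

The number of half-edges and the slopes are bounded in terms of $g$. So for large $k$ the line over $k_v$ has as many closed points as we need in each relevant degree. By the Weil bound, the same is true of the split points and the inert points of any double cover of genus $\le g$. For a yellow vertex we take a line. At a blue vertex of height $0$, split and inert points accommodate any Frobenius action on the yellow half-edges. It remains to deal with the blue half-edges, of slopes $s_i$, which we place at an equivariant set of points $x_i\in\A^1$.
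\begin{itemize}
\item If $e=0$, take a double cover branched at the $x_i$ and at enough further rational points to have genus $g(v)$.
\item If $0=\delta(v)<e$, take $y^2+y=\sum\alpha_i(x-x_i)^{-s_i}+\sum(x-x'_j)^{-1}$, with Galois-equivariant $\alpha_i\ne0$ and $g(v)+1-\sum\frac{s_i+1}2$ further rational points $x'_j$. Comparing leading terms above $x_i$ shows that $c^2\alpha_i$ is an $s_i$th power.
\item If $0<\delta(v)<e$, take $\omega=\alpha\prod(x-x_i)^{-s_i-1}dx$ with $\alpha\in k_v^\times$. It is exact since the exponents are even, and it has no zero at $\infty$ by \eqref{wk}.
\item If $0<\delta(v)=e$, choose points $x_i$ only for the negative slopes $s_i=-2b_i-1$, and take $\epsilon\omega=dF/F$ with $F$ from Lemma \ref{cheb}. By \eqref{wk} there are at most $2n$ half-edges of slope $0$. Choose the cycle type so that they embed in the roots of $F$. The constant $c$ at $x_i$ is a fixed multiple of $F(x_i)$.
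\end{itemize}
Non-zero slopes are odd. So in each case we can prescribe $c$ modulo $s$th powers at one $k_v$-rational half-edge of non-zero slope.

By Lemma \ref{least}(1), the only compatibility left to arrange is that of the constants on straight edges of non-zero slope. Root the tree $G/\iota$ at a point fixed by $\phi$, and build the components in order of distance from it. Each vertex $v$ has at most one blue edge towards the root. It is defined over $k_v$, and we use our freedom there. (An edge reversed by $\phi$ has equal slopes at its ends, so it needs no matching.) This gives a datum, and Proposition \ref{lift} and \S\ref{quot} give the curve.
\end{proof}

\subsection{Ramification and small residue fields}

\begin{proof}[Proof of Corollary \ref{ram}]
Slopes at a non-bare vertex are at least $1$, which gives the first claim. Put $d=\lfloor g/3\rfloor$.

Suppose $d\le e<\infty$. Cut the blue part at the non-bare vertices. Each piece is a tree whose inner vertices are bare, of valence $\ge3$. It has at most $g$ leaves, since each leaf leads to a part of $G$ of positive genus. Choose a longest path in it. A vertex that is $h$ edges away from this path gives three disjoint branches of depth $\ge h$, each with at least $h$ leaves. So $h\le d$, and $h\le d-1$ for a bare vertex off the path.

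Put $\delta=e-h$ at bare vertices, and give each blue edge $vw$ the length $\max(1,|\delta(v)-\delta(w)|)$. At a non-bare vertex all slopes are $1$. At a bare vertex all are $-1$, except for one equal to $1$ or at most two equal to $0$. So \eqref{wk} holds. For $e=\infty$, replace the path by one bare vertex, and $e$ by a large integer in the formula for $\delta$.

Conversely, let $d\ge1$. Take a trivalent blue tree with $g$ leaves and a vertex $v_0$ whose three branches have depth $\ge d$. Attach a loop at each leaf. For any lengths and any weak height function, all slopes are $\ge-1$ by Lemma \ref{least}(1), and by \eqref{wk} one slope at $v_0$ equals $-1$. If $s(v,w)=-1$, then $s(w,v)=1$, and so all other slopes at $w$ are $-1$. Hence $\delta$ drops by at least $1$ along every edge of that branch, and $e\ge\delta(v_0)\ge d$.
\end{proof}

\begin{example}\label{bch}
Let $k=\F_q$ have characteristic $2$, let $t\ge1$, and suppose $e<\infty$ is divisible by $2t+1$. Join a bare vertex $v$ to a vertex of genus $t$ by an edge of length $e/(2t+1)$. Join it also, by edges of length $e+1$, to $2t+2$ vertices of genus $0$ carrying a loop. Take $\phi=1$. Setting $\delta(v)=e$ gives a weak height function.

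For a curve of this type, the slopes at $v$ are $\ge0$ on the long edges and $\ge-2t-1$ on the short one. Proposition \ref{red} forces equality throughout, so $\delta(v)=e$. Put the short edge at $\infty$. Then $\epsilon\omega_v=\sum_jdx/(x-r_j)$, with distinct $r_1,\dots,r_{2t+2}\in\F_q$, and this form vanishes to order $2t$ at $\infty$. That is,
$$
\sum_jr_j^{\,i}=0\qquad(1\le i\le2t).
$$
In other words, an extended binary BCH code must attain its designed distance.

For $t=2$ and $q=8$ this is impossible, as the two unused elements of $\F_8$ would have sum $0$. So this type of genus $8$ does not occur over $K$, even though $\PP^1(\F_8)$ has room for the seven nodes on $v$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, \emph{Lifting harmonic morphisms II: tropical curves and metrized complexes}, arXiv:1404.3390.
\bibitem{BWZ} I. Bouw, S. Wewers, L. Zapponi, \emph{Deformation data, Belyi maps, and the local lifting problem}, Trans. Amer. Math. Soc. 361 (2009).
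\bibitem{BH} M. Brandt, P. A. Helminck, \emph{Tropical superelliptic curves}, Adv. Geom. 20 (2020).
\bibitem{BT} U. Brezner, M. Temkin, \emph{Lifting problem for minimally wild covers of Berkovich curves}, arXiv:1709.10416.
\bibitem{BRZ} A. Buryak, P. Rossi, D. Zvonkine, \emph{Moduli spaces of residueless meromorphic differentials and the KP hierarchy}, Geom. Topol. 28 (2024).
\bibitem{CP} D. Chen, M. Prado, \emph{Counting differentials with fixed residues}, preprint, 2023.
\bibitem{CTT} A. Cohen, M. Temkin, D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, arXiv:1408.2949.
\bibitem{Da} H. Dang, \emph{Hurwitz trees and deformations of Artin--Schreier covers}, preprint, 2020.
\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Semistable types of hyperelliptic curves}, arXiv:1704.08338.
\bibitem{M2D2} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, arXiv:1808.02936.
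\bibitem{Ge} T. Gehrunger, \emph{The classification of the stable marked reduction of genus 2 curves in residue characteristic 2}, arXiv:2507.02426.
\bibitem{GM} B. Green, M. Matignon, \emph{Order $p$ automorphisms of the open disc of a $p$-adic field}, J. Amer. Math. Soc. 12 (1999), 269--303.
\bibitem{HS} D. Harbater, K. Stevenson, \emph{Patching and thickening problems}, J. Algebra 212 (1999).
\bibitem{He} Y. Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des disques et des couronnes $p$-adiques formels}, thesis, Bordeaux, 1999.
\bibitem{Hi} M. Hippold, \emph{Logarithmic Hurwitz spaces in mixed and positive characteristic with wild ramification}, arXiv:2602.16434.
\bibitem{Ka} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. 2 (1993).
\bibitem{KY} S. Kawaguchi, K. Yamaki, \emph{Rank of divisors on hyperelliptic curves and graphs under specialization}, arXiv:1304.6979.
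\bibitem{LW} S. Lang, A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954).
\bibitem{Liu} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.
\bibitem{Ma} S. Maugeais, \emph{Rel\`evement des rev\^etements $p$-cycliques des courbes rationnelles semi-stables}, Math. Ann. 327 (2003).
\bibitem{Os} B. Osserman, \emph{Rational functions with given ramification in characteristic $p$}, Compos. Math. 142 (2006).
\bibitem{Sa} M. Sa\"\i di, \emph{Galois covers of degree $p$ and semi-stable reduction of curves in mixed characteristics}, Publ. Res. Inst. Math. Sci. 43 (2007).
\bibitem{Sc} M. Schwegele, \emph{Hyperelliptic stable curves}, arXiv:2606.29016.
\end{thebibliography}

\end{document}
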